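# Steady States of Nonlinear Wave Equations with Arbitrarily Stiff Potentials: Landscape Preconditioning and Continuous Time Nesterov Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit Fourier methods for steady states of the nonlinear Schrödinger equation typically remove the stiffness of the dispersion or that of the trap, but not both. We first introduce a preconditioner that removes both. It is a sum of free resolvents weighted by landscape functions, and the number of its terms is logarithmic in the height of the potential. We prove that it is equivalent to the inverse of the shifted Schrödinger operator, with absolute constants, for every nonnegative potential, mesh, box and dimension. Fractional dispersion is included, and the number of terms is of optimal order among sums of this type. We then prove local linear convergence of the restarted continuous time Nesterov scheme to ground states, and of a squared operator version to excited states. With the new preconditioner, the number of iterations per digit is controlled by the relative spectral gap of the state alone, and for ground states by its inverse square root.

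## I. Introduction

Standing waves of optical beams and of trapped Bose–Einstein condensates are described by the stationary nonlinear Schrödinger (NLS) equation

$$\mathcal N(\psi):=(T+V)\psi-\sigma|\psi|^2\psi=\mu\psi,\qquad \|\psi\|^2=P. \tag{1}$$

Here $T$ is the dispersion, usually $-\nabla^2$, $V$ is the potential and $\sigma=\pm1$. The power $P$ is given and the chemical potential $\mu$ is unknown. Once discretized, Eq. (1) is stiff for two reasons: $T$ is large at high wavenumbers, and $V$ is large far from the center of the trap.

Ward, Whitaker, Kevrekidis and Kevrekidis [1] proposed the accelerated continuous time Nesterov (ACTN) scheme for this problem, a squared operator version (ASCTN), and two exponential time differencing schemes (ETD and ETDV). They observed linear convergence of ACTN and ASCTN and left its proof open. They also pointed out that their exponential schemes can absorb either $T$ or $V$, but not their sum. For the double well $10x^4-20x^2$, none of their Fourier schemes converged.

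Our aim is to remove this restriction and to prove convergence. The main result, Theorem 1, approximates $(c+T+V)^{-1}$ within constant factors, using only fast Fourier transforms (FFTs) and pointwise products. It assumes nothing about $V$ except $V\ge0$. To our knowledge, no earlier preconditioner built from these operations has this property. As a consequence, near a nondegenerate ground state ACTN halves the residual with

$$O\Big(\sqrt{1+c/\delta}\;\log(2+\max V/c)\Big)$$

FFTs, after a setup performed once. Here $\delta$ is the spectral gap of the state and $c=|\mu|+3\|\psi\|_\infty^2$.

Section II reviews earlier methods and quantifies their stiffness. Section III presents the new schemes, and Section IV proves their convergence. Section V discusses limitations and open questions. The estimates behind Theorem 1 are proved in the Appendix.

## II. Earlier Methods for Calculating Steady States

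### A. Setting

We work on a periodic grid with $N$ points, in any dimension, with $\langle f,g\rangle=\operatorname{Re}\sum_x\bar fg$. By shifting $\mu$ we take $V\ge0$. Inequalities between operators are meant as quadratic forms. We assume that $T$ is a Fourier multiplier with $L\le T\le\vartheta L$, where $\vartheta\ge1$ and

$$Lf(x)=\sum_y b_y\,\big(f(x)-f(x+y)\big),\qquad b_y=b_{-y}\ge0. \tag{2}$$

The standard finite difference form of $-\nabla^2$ is of type (2). So are its powers of order $0<s<1$, being positive multiples of $\int_0^\infty(1-e^{-tL})t^{-1-s}dt$. Comparing symbols, we see that the pseudospectral operator $T=|\mathbf k|^{2s}$, $0<s\le1$, is covered with $\vartheta=\pi^2/4$.

We write $H=L+V$ and $H_c=c+H$, where $c>0$. For positive definite $B$, $\operatorname{cond}(BH_c)$ is the ratio of the extreme eigenvalues of $BH_c$.

### B. AITEM, ETD and ACTN

The accelerated imaginary-time evolution method (AITEM) [2], ETD and ETDV all take the step $\psi\mapsto\psi-B(\mathcal N(\psi)-\mu\psi)$ and then rescale to power $P$. For AITEM, $B$ is a multiple of $(c+T)^{-1}$. For ETD and ETDV with time step $h$, it is $\phi_h(T)$ and $\phi_h(V)$, respectively, where

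$$\frac1{h^{-1}+s}\le\phi_h(s):=\frac{1-e^{-hs}}{s}\le\frac2{h^{-1}+s}. \tag{3}$$

ACTN adds momentum to AITEM by discretizing the equation $\ddot x+\frac3t\dot x+\nabla F(x)=0$ of Su, Boyd and Candès [4]. ASCTN combines this with the squared operator method [3].

### C. Later Developments

Antoine, Levitt and Tang [5] use a symmetrized product of the kinetic and potential preconditioners. Liu and Zhang [6] invert the Laplacian together with a separable part of $V$, so their performance depends on the nonseparable remainder. In the related setting of Toeplitz-plus-diagonal matrices, Ng and Pan [7] combine several shifted circulant inverses with diagonal weights.

Second order flows for condensates were developed further in [8]. Sharp local rates for preconditioned gradient methods were obtained in [9, 10]; the iteration count there is proportional to the condition number of the preconditioned Hessian. For unconstrained problems with degenerate minima, Nesterov's method with tuned constant momentum achieves the square root of that number [11].

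The preconditioner is therefore decisive. The usual explicit choices all lose a power of the stiffness.

**Proposition 1.** *Suppose $\min V=0$. Let $\bar V$ be the mean of $V$, $\ell$ the diagonal entry of $L$, $\Theta=\min(\max V,\ell)$, and $e_0$ the lowest eigenvalue of $H_c$. Then $\operatorname{cond}(BH_c)$ is at least*

1. *$\bar V/e_0$, if $B$ is any Fourier multiplier;*
2. *$\ell/e_0$, if $B$ is any diagonal matrix;*
3. *$\frac12\sqrt{\Theta/e_0}$, if $B=(a+V)^{-1/2}(a+L)^{-1}(a+V)^{-1/2}$ with any $a>0$.*

*Proof.* The condition number is the ratio of the extreme values of $Q(f)=\langle f,B^{-1}f\rangle/\langle f,H_cf\rangle$. Let $\varphi$ be a unit eigenvector for $e_0$. In case 1, translating $\varphi$ preserves the numerator, while the denominator averages to at least $\bar V$ over all translates. In case 2, we average over the modulations $e^{i\mathbf k\cdot x}\varphi$ instead.

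In case 3, evaluate $Q$ on a spike at a zero of $V$, on a spike at a maximum of $V$, and on $\varphi$:

$$Q_0=\frac{a(a+\ell)}{c+\ell},\qquad Q_1=\frac{(a+\max V)(a+\ell)}{c+\ell+\max V},\qquad Q_2\ge\frac{a^2}{e_0}.$$

Hence $Q_1/Q_0\ge\Theta/(2a)$ and $Q_2/Q_0\ge\min(a,\ell)/(2e_0)$. If $a\le\ell$, multiply the two bounds. Otherwise use the second, together with $\operatorname{cond}^2\ge\operatorname{cond}$. ∎

For a fixed trap, $e_0$ stays bounded as the mesh is refined and the box enlarged, so all three bounds diverge.

## III. Proposed Schemes

### A. Landscape Preconditioning

For $\lambda>0$, define

$$u_\lambda=\lambda(\lambda+H)^{-1}\mathbf 1,\qquad w_\lambda=1-u_\lambda=(\lambda+H)^{-1}V.$$

Up to the factor $\lambda$, $u_\lambda$ is the landscape function of Filoche and Mayboroda [12] for the operator $\lambda+H$. Since $(\lambda+H)^{-1}$ has nonnegative entries, $0<u_\lambda\le1$ and $\partial_\lambda u_\lambda=(\lambda+H)^{-1}w_\lambda\ge0$. Roughly speaking, $u_\lambda$ marks the region accessible to waves of energy $\lambda$.

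Put $\lambda_j=2^jc$ and $u_j=u_{\lambda_j}$, and let $J\ge0$ be the least integer with $\lambda_J\ge\max V$. Regarding $u_j$ as a multiplication operator, we propose

$$B_p=\sum_{j=0}^{J-1}\lambda_j^{\,p-1}\,u_j(\lambda_j+L)^{-p}u_j+(\lambda_J+L)^{-1},\qquad p=1,2. \tag{4}$$

One application costs $2(J+1)$ FFTs. The additive multilevel form follows Bramble, Pasciak and Xu [13], but here the levels depend on $V$ and are not nested.

**Theorem 1.** *There is an absolute constant $\alpha_0>0$ such that, for every grid, every $L$ of type (2), every $V\ge0$ and every $c>0$,*

$$\text{(a)}\quad \tfrac1{11}H_c^{-1}\le B_1\le(J+2)H_c^{-1},\qquad\qquad \text{(b)}\quad \alpha_0H_c^{-1}\le B_2\le146\,H_c^{-1}.$$

Part (a) has small constants and a logarithmic loss. Part (b) removes the loss. By (3), $B_2$ with $c=1/h$ is also equivalent to the exponential time differencing weight $\phi_h(T+V)$ of the entire linear part, with constants depending only on $\vartheta$.

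The number of terms cannot be reduced by more than a constant factor in general.

**Proposition 2.** *There are examples with arbitrarily large $J$ in which every positive definite $B=\sum_{j=1}^MD_jC_jD_j^*$, with $D_j$ diagonal and $C_j\ge0$ Fourier multipliers, satisfies $M\operatorname{cond}(BH_c)\ge J/C$. Here $C$ is absolute.*

The weights $u_j$ can themselves be computed with FFTs. Let $\Lambda=\|H_c\|/c$, and let $\alpha$ be the lower constant in Theorem 1. If each $u_j$ is changed by at most $\eta$ in the maximum norm, the triangle inequality shows that $\langle F,B_pF\rangle^{1/2}$ changes by at most

$$\eta\Big(\sum_j\lambda_j^{-1}\Big)^{1/2}\|F\|\le\eta\sqrt{2\Lambda}\,\langle F,H_c^{-1}F\rangle^{1/2}.$$

For $\eta=\sqrt{\alpha/(8\Lambda)}$, the perturbed operator thus lies between $\frac14B_p$ and $\frac94B_p$.

We compute $u_{J-1},\dots,u_0$ in this order. When $u_i$ is sought, the terms of (4) with index above $i$ are known. They form the preconditioner for $2\lambda_i+H$, which is within a factor of two of $\lambda_i+H$. For $p=2$, conjugate gradients applied to $(\lambda_i+H)u_i=\lambda_i$ therefore reach accuracy $\eta$ in $O(\log(2N\Lambda))$ steps. The setup costs $O(J^2\log(2N\Lambda))$ FFTs in total, and depends only on $L$, $V$ and $c$.

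### B. Continuous Time Nesterov

Let $B$ be symmetric and positive definite, and set

$$\mu(\psi)=\frac{\langle B\psi,\mathcal N(\psi)\rangle}{\langle B\psi,\psi\rangle},\qquad \Pi_\psi f=Bf-\frac{\langle B\psi,f\rangle}{\langle B\psi,\psi\rangle}B\psi,\qquad \mathcal L_\psi=D\mathcal N(\psi)-\mu(\psi),$$

where $D\mathcal N$ is the real derivative. We use the two vector fields

$$X_1(\psi)=\Pi_\psi\mathcal N(\psi)=B\big(\mathcal N(\psi)-\mu(\psi)\psi\big),\qquad X_2(\psi)=\Pi_\psi\mathcal L_\psi X_1(\psi).$$

A *cycle of length $n$* consists of the steps $k=0,\dots,n-1$ of

$$\tilde\psi_{k+1}=\psi_k+\Big(1-\frac3{k+3}\Big)(\psi_k-\psi_{k-1})-\tau X_m(\psi_k),\qquad \psi_{k+1}=\sqrt P\,\frac{\tilde\psi_{k+1}}{\|\tilde\psi_{k+1}\|}, \tag{5}$$

with $\tau=(\Delta t)^2$. The next cycle restarts from $\psi_n$ with $k=0$. We monitor the residual $r(\psi)=\langle X_1,B^{-1}X_1\rangle^{1/2}$.

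For $m=1$ and $B=(c+T)^{-1}$, Eq. (5) is the ACTN step in the code of [1], with counter $\tilde n=k+3$. For $m=2$, it is ASCTN with the preconditioner split around the linearized operator, as in [3]. We keep both names.

We require bounded cycle lengths, since a gradient restart test alone may never be triggered [14]. A convenient choice, in the spirit of [15], is the *doubling rule*: start with $n=1$, and double $n$ whenever a cycle fails to halve $r$.

## IV. Convergence Results

### A. A Single Mode

On one eigenmode, the linearization of (5) reads

$$x_{k+1}=x_k+\frac k{k+3}(x_k-x_{k-1})-sx_k,\qquad x_0=1.$$

We write $x_n=p_n(s)$, and note that $p_n(0)=1$.

**Lemma 1.** *For $0<s\le1$ and $n\ge1$, we have $|p_n(s)|<1$ and $|p_n(s)|\le\dfrac{4}{(n+2)\sqrt{3s}}$.*

*Proof.* We adapt the Lyapunov function of [4]. Put $x_{-1}=0$, $z_k=(k+2)x_k-kx_{k-1}$ and $\mathcal E_k=z_k^2+s(k+2)^2x_{k-1}x_k$. The recursion says $z_{k+1}-z_k=-s(k+3)x_k$. Multiplying by $z_{k+1}+z_k$ gives

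$$\mathcal E_n=4-s\sum_{k=0}^{n-1}\big[(k+3)x_k^2+(k+4)x_{k-1}x_k\big].$$

If $x_{k-1}x_k<0$, then $x_{k+1}$ has the sign of $x_k$, because $s\le1$. The pairs $\{k-1,k\}$ carrying a sign change are therefore disjoint. For each of them,

$$(k+4)|x_{k-1}x_k|\le(k+2)x_{k-1}^2+(k+3)x_k^2.$$

Hence $\mathcal E_n\le4$. Now minimize $\mathcal E_n$ over $x_{n-1}$. With $t=s(n+2)/n\in[s,3s]$, this gives

$$\mathcal E_n\ge t(1-t/4)(n+2)^2x_n^2\ge\tfrac34s(n+2)^2x_n^2 .$$

The second bound follows, and so does the first when $s(n+2)^2>16/3$.

In the remaining case, $sn(n+7)<8$. Induction then gives $0\le x_k-x_{k+1}\le s(k+4)/4$ for $k<n$, and $x_k\ge1-sk(k+7)/8>0$ for $k\le n$. Thus $0<x_n\le x_1=1-s$. ∎

### B. Ground and Excited States

Let $(\psi_*,\mu_*)$ solve (1). Put $\mathcal L=\mathcal L_{\psi_*}$ and $\mathcal T=\psi_*^\perp$. As in [10], we impose the Morse–Bott condition. We call $\psi_*$ *nondegenerate* if the nearby solutions of power $P$ form a smooth manifold $\mathcal M$ whose tangent space at $\psi_*$ is the kernel of the form $\mathcal L$ on $\mathcal T$. Typically, $\mathcal M$ is the circle $e^{i\theta}\psi_*$.

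The operator $A=\Pi_{\psi_*}\mathcal L$ satisfies $\langle Ae,B^{-1}e'\rangle=\langle\mathcal Le,e'\rangle$ for $e,e'\in\mathcal T$. It is thus self-adjoint on $\mathcal T$ in the inner product defined by $B^{-1}$. Let the moduli of its nonzero eigenvalues lie in $[a_-,a_+]$, with $a_->0$.

**Theorem 2.** *Let $\psi_*$ be nondegenerate, and let either $m=2$, or $m=1$ with $\mathcal L\ge0$ on $\mathcal T$, as holds at a ground state. Let $0<\tau\le a_+^{-m}$ and*

$$\rho_n=\max_{\tau a_-^m\le s\le1}|p_n(s)|<1 .$$

*For every $\bar n$ and $\varepsilon>0$, the following holds for all initial data of power $P$ sufficiently close to $\psi_*$. Under any restart rule with cycle lengths at most $\bar n$, scheme (5) converges linearly to a point of $\mathcal M$, and each cycle of length $n$ multiplies $r$ by at most $\rho_n+\varepsilon$.*

*Proof.* Since $\Pi_\psi\psi=0$, we have $X_1=\Pi_\psi(\mathcal N(\psi)-\mu_*\psi)$. Hence $DX_m(\psi_*)=A^m$ on $\mathcal T$. The derivative of the normalization is the identity on $\mathcal T$. A cycle of length $n$ is therefore a smooth map $\Phi_n$ that fixes $\mathcal M$ pointwise and has derivative $p_n(\tau A^m)$ at $\psi_*$.

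Choose coordinates $(\xi,\eta)\in\ker A\times\operatorname{ran}A$ on the sphere, tangent to the identity at $\psi_*$, in which $\mathcal M=\{\eta=0\}$. Use the norm $|\eta|^2=\langle A\eta,B^{-1}A\eta\rangle$. On a ball of small radius $R$, Taylor expansion in $\eta$ gives, uniformly for $n\le\bar n$,

$$\Phi_n(\xi,\eta)=\big(\xi,\;p_n(\tau A^m)\eta\big)+O(R|\eta|),\qquad r=(1+O(R))\,|\eta| .$$

Each cycle thus multiplies $|\eta|$ and $r$ by at most $\rho_n+O(R)<1$, and moves $\xi$ by $O(R|\eta|)$. These displacements are bounded by a geometric series. If the initial point is close enough to $\psi_*$, the iterates remain in the ball and converge linearly. The same expansion controls the iterates inside each cycle. ∎

Theorem 2 holds for any $B$. In particular, it covers the original ACTN preconditioner, and it allows the ETD and ETDV weights to be combined with Nesterov momentum.

### C. Iteration Counts

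Let $\delta$ be the smallest modulus of a nonzero eigenvalue of the form $\mathcal L$ on $\mathcal T$, relative to the ordinary inner product.

**Theorem 3.** *Let $\psi_*$ and $m$ be as in Theorem 2. Suppose that $c\ge|\mu_*|+3\|\psi_*\|_\infty^2$ and $\alpha H_c^{-1}\le B\le\beta H_c^{-1}$. Take $\tau=(\beta\vartheta)^{-m}$, use the doubling rule, and set*

$$\kappa=\vartheta\,\frac\beta\alpha\Big(1+\frac{2c}\delta\Big).$$

*For initial data sufficiently close to $\psi_*$, scheme (5) reduces $r$ by the factor $2^{-k}$ within $10(k+1)\kappa^{m/2}$ iterations, for every $k$.*

*Proof.* The nonlinear part of $D\mathcal N(\psi_*)$ has norm at most $3\|\psi_*\|_\infty^2$, so

$$-H_c\le H_c-2c\le\mathcal L\le\vartheta H_c .$$

We may therefore take $a_+=\beta\vartheta$, and we have $B^{-1}\le\alpha^{-1}(\mathcal L+2c)$. On each of the positive and negative spectral subspaces of the form $\mathcal L$ on $\mathcal T$, it follows that

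$$|\langle e,\mathcal Le\rangle|\ge\frac{\alpha\delta}{\delta+2c}\,\langle e,B^{-1}e\rangle .$$

By Sylvester's law of inertia and the min–max principle, we may take $a_-=\alpha\delta/(\delta+2c)$.

Lemma 1 now gives $\rho_n<0.47$ for $n\ge n_*:=5\kappa^{m/2}$. Apply Theorem 2 with $\bar n=2n_*$ and small $\varepsilon$. Doubling can occur only when $n<n_*$, so all cycles are shorter than $2n_*$. The cycles that fail to halve $r$ do not increase it, and their total length is below $2n_*$. ∎

For $B=B_2$, the ratio $\beta/\alpha$ is absolute. For fixed $\vartheta$, halving the residual then takes

$$O\big(\sqrt{1+c/\delta}\,\big)\ \text{ iterations of ACTN},\qquad O(1+c/\delta)\ \text{ iterations of ASCTN},$$

each costing $O(J+1)$ FFTs. The mesh, the box, the dimension and the potential affect these iteration bounds only through $c/\delta$. The gap $\delta$ need not be known. For $B=B_1$, the bound is fully explicit, with $\beta/\alpha=11(J+2)$.

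We remark that [1] resets $\tilde n$ to 1 rather than 3. This inserts two steps with momentum coefficients $-2$ and $-\frac12$. If they are attached to the preceding cycle, $p_n$ is replaced by a polynomial that equals 1 at $s=0$ and is bounded by $\frac52\max(|p_n|,|p_{n-1}|)$ on $[0,1]$. The same proof shows that bounded cycles with $n\ge12\kappa^{m/2}$ still halve $r$.

## V. Discussion and Future Work

We have shown that an explicit Fourier scheme can absorb the dispersion and an arbitrary nonnegative potential at once. The powers of the stiffness in Proposition 1 are replaced by an absolute constant, at the price of logarithmically many FFTs. We have also proved the local linear convergence observed in [1], for the schemes in the form (5).

For sparse discretizations, one can instead invert $H_c$ by algebraic multigrid [16] or by solvers for diagonally dominant systems [17]. We do not claim a lower operation count than those methods. Formula (4) needs no coarse grids, factorizations or randomization, and it applies unchanged to the dense matrices of nonlocal dispersion.

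Several limitations remain. The convergence is local, and we have not estimated the size of the basin. The value of $\alpha_0$ given by our proof is far too small to predict actual iteration counts, so at practical sizes Theorem 1(a) is the useful guarantee. The results are analytical, and a numerical comparison is left for future work. It would also be interesting to find the best constants in Theorem 1(b), and to treat higher order dispersion, for which the positivity in (2) is lost.

## Appendix

The operators in Theorem 1 are real, so in Sections A–C we consider real functions. Define

$$D_yf(x)=f(x+y)-f(x),\qquad \Gamma(f,g)=\tfrac12\sum_yb_y\,D_yf\,D_yg,\qquad \mathcal D(f)=\langle f,Lf\rangle=\sum_x\Gamma(f,f).$$

We drop the subscript $\lambda$ when no confusion can arise. Two identities are used throughout:

$$Lu=\lambda w-Vu, \tag{6}$$

$$\mathcal D(\chi f)=\langle f^2,\chi L\chi\rangle+\tfrac12\sum_{x,y}b_y\,\chi(x)\chi(x+y)\,(D_yf(x))^2. \tag{7}$$

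The first is the definition of $u$. The second follows by expanding the square; it is the standard ground state representation, used for landscape functions in [18]. Together they give

$$\langle uf,H(uf)\rangle\le\lambda\langle uw,f^2\rangle+\mathcal D(f). \tag{8}$$

### A. A Hardy Inequality

The function $w_\lambda$ is the Laplace transform of the lifetime of a random walk killed at rate $V$. Hardy inequalities with weights built from quantiles of such lifetimes appear in [19]. We need a weight that involves the whole transform.

**Lemma 2.** $\displaystyle\int_0^\infty\|w_\lambda f\|^2\,d\lambda\le4\mathcal D(f)+2\langle f,Vf\rangle.$

*Proof.* By Fatou's lemma we may assume $V>0$. Then $u_\lambda(x)$ increases from 0 to 1, $u_\lambda/\lambda$ has a positive limit at $\lambda=0$, and $w_\lambda=O(1/\lambda)$ at infinity. Writing $u'=\partial_\lambda u$ and using (6),

$$\frac12\int w^2d\lambda=\int\lambda wu'\,d\lambda\le\int\lambda w\,\frac{u'}u\,d\lambda=V+\int\frac{u'}u\,Lu\,d\lambda .$$

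Multiply by $f^2$, sum over $x$ and symmetrize. The last term becomes $\frac12\sum_{x,y}b_yI_{x,y}$, where

$$I_{x,y}=\int(s-t)\Big(f_1^2\frac{ds}s-f_2^2\frac{dt}t\Big)$$

along the curve $s=u_\lambda(x)$, $t=u_\lambda(x+y)$, with $f_1=|f(x)|$ and $f_2=|f(x+y)|$. It suffices to show $I_{x,y}\le2(f_1-f_2)^2$.

By symmetry and continuity, assume $f_2=\rho f_1$ with $0<\rho\le1$. Put $\zeta=t/s$. Integrating by parts and then maximizing the integrand over $\zeta>0$, we find

$$I_{x,y}=f_1^2\int_0^1\big(1-\zeta+\rho^2\log\zeta\big)\,ds\le f_1^2\big(1-\rho^2+2\rho^2\log\rho\big).$$

Since $\log\rho\le-(1-\rho)-\frac12(1-\rho)^2$, the last bracket is at most $(1-\rho)^2(1+2\rho-\rho^2)\le2(1-\rho)^2$. ∎

### B. Proof of Theorem 1(a)

By (8), $u(\lambda+H)u\le\lambda+L$, and hence $u(\lambda+L)^{-1}u\le(\lambda+H)^{-1}$. Also $H_c\le2(\lambda_J+L)$. These give the upper bound.

For the lower bound, and in this subsection only, redefine $u_{-1}=0$, $\lambda_{-1}=0$ and $u_J=u_{J+1}=1$, with $w_j=1-u_j$. For $0\le j\le J$, let $\chi_j=u_{j+1}-u_{j-1}\in[0,1]$. Telescoping gives

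$$\sum_ju_j\chi_j=1,\qquad\sum_j\chi_j\le2 .$$

By (6),

$$(\lambda_j+L)\chi_j=(\lambda_j-\lambda_{j-1})w_{j-1}+\lambda_jw_{j+1}+Y_j,$$

where $Y_j=-V\chi_j$ for $j\le J-2$, and $Y_j=Vu_{j-1}$ for $j\ge J-1$. In the latter case $\chi_j=w_{j-1}$, so $\sum_j\chi_jY_j\le V/2$.

After multiplication by $\chi_j$, the other two terms give $c(1-w_1^2)\le c$ for $j=0$. For $j\ge1$ they give

$$\lambda_{j-1}(w_{j-1}-w_{j+1})(w_{j-1}+2w_{j+1})\le\tfrac98\lambda_{j-1}w_{j-1}^2\le\tfrac94\int_{\lambda_{j-1}/2}^{\lambda_{j-1}}w_\lambda^2\,d\lambda .$$

Set $g_j=\chi_jf$. By (7) and Lemma 2,

$$\sum_j\langle g_j,(\lambda_j+L)g_j\rangle\le2\mathcal D(f)+\langle f,(c+\tfrac12V)f\rangle+\tfrac94\int_0^\infty\|w_\lambda f\|^2d\lambda\le11\langle f,H_cf\rangle .$$

Finally, let $F=H_cf$. Since $f=\sum_ju_jg_j$, the Cauchy–Schwarz inequality gives $\langle F,f\rangle^2\le11\langle F,B_1F\rangle\langle F,f\rangle$. This is the lower bound. ∎

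### C. Proof of Theorem 1(b)

Here $u_j=u_{\lambda_j}$ for all $j\ge0$, $S_j=\lambda_j(\lambda_j+L)^{-1}$, and $C,C_1$ are absolute constants. Comparison with the telescoping sum of $2[(\lambda_j/2+s)^{-1}-(\lambda_j+s)^{-1}]$ shows that

$$\sum_{j\ge i}\frac{\lambda_j}{(\lambda_j+s)^2}\le\frac4{\lambda_i+s},\qquad s\ge0. \tag{9}$$

*Step 1: the upper bound.* The product rule reads

$$(\lambda+H)(ug)=\lambda g+Kg,\qquad Kg:=uLg-2\Gamma(u,g)=-\sum_yb_y\,u(\cdot+y)\,D_yg. \tag{10}$$

From $\varphi D_yu=D_y(u\varphi)-u(\cdot+y)D_y\varphi$ and (8), we get

$$\langle\Gamma(u,u),\varphi^2\rangle\le2\lambda\langle uw,\varphi^2\rangle+4\mathcal D(\varphi).$$

Take $\varphi=D_yg$ and sum with weights $b_y/2$. The operators $D_y$ commute with $L$, and $\Gamma(u,g)^2\le\Gamma(u,u)\Gamma(g,g)$. Therefore

$$\|\Gamma(u,g)\|^2\le2\lambda\langle uw,\Gamma(g,g)\rangle+4\|Lg\|^2. \tag{11}$$

Since $uw\le\frac14$, this implies

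$$\|Kg\|^2\le25\,\langle Lg,(\lambda+L)g\rangle . \tag{12}$$

By (10), $\|(\lambda+H)u(\lambda+L)^{-1}\|\le6$. Taking adjoints,

$$u(\lambda+L)^{-2}u\le36\,(\lambda+H)^{-2}. \tag{13}$$

Together with (9) and $H_c\le2(\lambda_J+L)$, this gives $B_2\le146H_c^{-1}$.

*Step 2: a Carleson-type estimate.* We claim that, for every function $a$,

$$\sum_{j\ge0}\langle u_jw_j,(S_ja)^2\rangle\le C\|a\|^2. \tag{14}$$

Let $\varphi_j=S_j^2a$. By (12), both $\|S_ja-\varphi_j\|^2$ and $\lambda_j^{-2}\|K_j\varphi_j\|^2$ are at most $25\langle a,\lambda_jL(\lambda_j+L)^{-2}a\rangle$. By (9), each has sum at most $100\|a\|^2$. In particular, it suffices to prove (14) with $\varphi_j$ in place of $S_ja$.

The increments $v_j=u_{j+1}-u_j$ satisfy

$$v_j\ge0,\qquad \sum_jv_j\le1,\qquad (2\lambda_j+H)v_j=\lambda_jw_j .$$

The last expression in (10) shows that $K(\varphi^2)\le2\varphi K\varphi$ pointwise. Hence

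$$\begin{aligned}\langle u_jw_j,\varphi_j^2\rangle&=\lambda_j^{-1}\langle v_j,(2\lambda_j+H)(u_j\varphi_j^2)\rangle\\&=\langle v_j,(1+u_j)\varphi_j^2+\lambda_j^{-1}K_j(\varphi_j^2)\rangle\\&\le3\langle v_j,\varphi_j^2\rangle+\lambda_j^{-2}\|K_j\varphi_j\|^2 .\end{aligned}$$

It remains to sum the first term on the right. The semigroup $e^{-tL}$ is positive and contracts both $\ell^1$ and $\ell^\infty$. For such semigroups, the maximal ergodic theorem [20, Sec. VIII.7] states that

$$a^*=\sup_{t>0}\frac1t\int_0^te^{-sL}|a|\,ds\qquad\text{satisfies}\qquad\|a^*\|^2\le8\|a\|^2 .$$

Now $S_j^2=\int_0^\infty\lambda_j^2te^{-\lambda_jt}e^{-tL}dt$. The scalar kernel is bounded by $\lambda_je^{-\lambda_jt/2}$, which is decreasing and has integral 2. Thus $|\varphi_j|\le2a^*$, and $\sum_j\langle v_j,\varphi_j^2\rangle\le32\|a\|^2$. This proves (14).

*Step 3: the error summed over all scales.* Putting $g=S_jz$ in (10) gives

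$$(\lambda_j+H)(u_jS_jz)=\lambda_jz-R_jz,\qquad R_jz=w_jLS_jz+2\Gamma(u_j,S_jz). \tag{15}$$

By (11),

$$\lambda_j^{-1}\|R_jz\|^2\le34\lambda_j^{-1}\|LS_jz\|^2+16\langle u_jw_j,\Gamma(S_jz,S_jz)\rangle .$$

Sum the first term by (9), and the second by (14) with $a=D_yz$. The result is

$$\sum_{j\ge0}\lambda_j^{-1}\|R_jz\|^2\le C_1\mathcal D(z). \tag{16}$$

*Step 4: the lower bound.* The error in (15) need not be small at any prescribed scale, but (16) makes it small on average over many scales.

Let $F=H_cf$, $E=\langle F,f\rangle$ and $f_j=(\lambda_j+H)^{-1}F$. By (9), $\sum_j\lambda_j\|f_j\|^2\le4E$. Write $f=\sum_{k\ge0}z_k$, where $z_k$ lies in the spectral subspace of $H_c$ for $[\lambda_k,\lambda_{k+1})$. For $j>k$, Eq. (15) gives

$$\tfrac12\langle z_k,H_cz_k\rangle\le\lambda_j\langle f_j,z_k\rangle=\langle S_ju_jF,z_k\rangle+\langle f_j,R_jz_k\rangle .$$

Fix an integer $n\ge64C_1$, and sum over all pairs with $k<j\le k+n$. Each $j$ occurs at most $n$ times, and $\lambda_j\|z_k\|^2$ sums to at most $2^{n+1}E$. Put $B_\infty=\sum_{j\ge0}\lambda_j^{-1}u_jS_j^2u_j$. The Cauchy–Schwarz inequality and (16) yield

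$$\frac n2E\le\big(n\langle F,B_\infty F\rangle\big)^{1/2}\big(2^{n+1}E\big)^{1/2}+(4nE)^{1/2}(C_1E)^{1/2}.$$

The last term is at most $nE/4$. Therefore $B_\infty\ge n2^{-n-5}H_c^{-1}$.

By (13) and (9), the terms of $B_\infty$ with $j\ge J$ sum to at most $144(\lambda_J+H)^{-1}\le144(\lambda_J+L)^{-1}$. Hence $B_\infty\le144B_2$, and we may take $\alpha_0=n2^{-n-5}/144$. ∎

### D. Proof of Proposition 2

Take the grid $\mathbb Z_{2^q}\times\mathbb Z_q$ and $c=1$. Let $L$ be the negative second difference with spacing $2^{-q}$ in the first coordinate, and let $V=4^i-1$ on row $i$, for $0\le i<q$. Then $J=2q-2$. Adding a second difference with unit spacing across the rows changes $H_c$ by a factor of at most 5, so the argument also covers a five-point Laplacian.

Scale $B$ so that $\gamma^{-1}H_c^{-1}\le B\le H_c^{-1}$, where $\gamma=\operatorname{cond}(BH_c)$. Compression to row $i$ gives

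$$\gamma^{-1}(4^i+L)^{-1}\le\sum_jD_{ij}\bar C_jD_{ij}^*\le(4^i+L)^{-1},$$

where the circulant matrices $\bar C_j\ge0$ do not depend on $i$.

Let $d_{ij}$ be the mean of $|D_{ij}|^2$ over the row. Let $G_i(k)$ and $h_j(k)$ be the sums of the $2^k$ largest eigenvalues of $(4^i+L)^{-1}$ and of $\bar C_j$, respectively. The eigenvalue of $L$ at wavenumber $\nu$, $|\nu|\le2^{q-1}$, is comparable to $\nu^2$. Thus $G_i(k)$ is comparable to $4^{-i}2^{\min(i,k)}$. We claim that

$$d_{ij}h_j(k)\le G_i(k),\qquad\sum_jd_{ij}h_j(i)\ge\gamma^{-1}G_i(i).$$

For the first inequality, keep only the $2^k$ largest modes of $\bar C_j$. The resulting term has rank at most $2^k$, has trace $d_{ij}h_j(k)$, and is bounded by $(4^i+L)^{-1}$.

For the second, note that the Fourier diagonal of $D_{ij}\bar C_jD_{ij}^*$ is $d_{ij}$ times a convex combination of translates of the symbol of $\bar C_j$. Summing it over the $2^i$ largest modes of $(4^i+L)^{-1}$ gives at most $d_{ij}h_j(i)$.

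Now set $y_{ij}=d_{ij}h_j(i)/G_i(i)$. Then $\sum_jy_{ij}\ge1/\gamma$, and

$$y_{ij}y_{kj}\le\frac{G_i(k)G_k(i)}{G_i(i)G_k(k)}\le C\,2^{-|i-k|}.$$

For fixed $j$, choose $k$ to maximize $y_{kj}$. This gives $y_{ij}^2\le C2^{-|i-k|}$, so $\sum_iy_{ij}\le C'$ with $C'$ absolute. Summing over $j$ yields $q/\gamma\le C'M$. ∎
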